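\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\cvd}{\xrightarrow[r\to\infty]{d}}

\title{Classification of the limit laws of smooth linear statistics\\ of independently perturbed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

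\begin{document}
\maketitle

\begin{abstract}
We determine the large scale limit laws of smooth linear statistics of the lattice $\Z^d$ perturbed by i.i.d.\ non-constant random vectors, with no other assumption on their distribution. For $d\ge2$ the limit is always Gaussian. We give a Berry--Esseen bound, and an extension to test functions in $H^1$ which fails in $H^s$ for every $s<1$. For $d=1$ we prove that the only possible limits are Gaussian laws, stable laws of index in $[1,2)$, and an explicit family of compensated Poisson integrals. We find the necessary and sufficient condition on the perturbations for a Gaussian limit, and the one for the existence of a limit for every test function. When the latter fails, a limit exists only for a nowhere dense set of test functions.
\end{abstract}

\section{Introduction}

\subsection{Motivation and related works}

Moving the points of $\Z^d$ by i.i.d.\ random vectors gives one of the simplest hyperuniform point processes~\cite{TS,LR}. Its variance has been studied since G\'acs and Sz\'asz~\cite{GS}. For Gaussian perturbations, Yakir~\cite{Y} obtained exact formulas and the asymptotics for test functions in $H^1$. Much less is determined by the variance than one might expect: the simulations of~\cite{TKK} indicate that hyperuniform systems tend to have Gaussian fluctuations in high dimension, but may fail to have them on the line.

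The closest work to ours is that of Mastrilli~\cite[Theorem~1.1]{M}, who considers Schwartz test functions and proves the following.
\begin{itemize}
\item For $d\ge3$, a central limit theorem always holds.
\item For $d=2$, it holds if the perturbations are square integrable, or if their characteristic function satisfies
\begin{equation}\label{eq:M}
1-\varphi(k)\sim L(|k|)|k|^\alpha \qquad (k\to0),
\end{equation}
where $L$ is slowly varying and has a limit in $[0,\infty]$. If a moment of order less than two is infinite, it holds along some subsequence. The general planar case is left open.
\item For $d=1$, condition~\eqref{eq:M} is assumed throughout. The limit is Gaussian if $\alpha<1$, or if $\alpha=1$ and $L\to\infty$. When $L$ has a finite positive limit, it is symmetric stable if $\alpha>1$. If $\alpha=1$ it is a law known through its cumulants, which is shown to be non-Gaussian for one test function.
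\end{itemize}
Central limit theorems for related models can be found in~\cite{KY} and, for bounded dependent decorations of a lattice, in~\cite{FL}.

All these results give sufficient conditions. Here we start from an arbitrary perturbation law and ask which limits can occur, and exactly when. We settle the planar case, and on the line we prove limit theorems together with their converses.

Several of our tools are classical. We use the accompanying infinitely divisible laws of~\cite{GK} and Feller's compactness method for canonical measures~\cite[Chapter~XVII]{F}. The idea that the stable limit comes from linearizing the test function is taken from~\cite{M}; see~\cite{KM} for weighted sums of i.i.d.\ variables. A similar succession of Gaussian, Poissonian and stable regimes is known for random grain models~\cite{KLNS}. The converse statements are inverse problems for regular variation, for which cancellations are a known obstruction~\cite{JMRS}.

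Section~\ref{sec:var} computes the mean and the variance. Sections~\ref{sec:gauss} and~\ref{sec:nongauss} prove the limit theorems, and Section~\ref{sec:conv} proves their converses. Two technical lemmas are postponed to Section~\ref{sec:tech}.

\subsection{Summary of the results}

Let $(\xi_x)_{x\in\Z^d}$ be independent copies of a random vector $\xi\in\R^d$. Throughout the paper, $\xi$ is not a.s.\ constant. Let $U$ be independent of the $\xi_x$ and uniform on $[-1/2,1/2]^d$. For a real function $f$, the linear statistics of the non-stationary and of the stationary perturbed lattice are
\[
T_r^0(f)=\sum_{x\in\Z^d}f\Big(\frac{x+\xi_x}{r}\Big),\qquad
T_r^1(f)=\sum_{x\in\Z^d}f\Big(\frac{x+U+\xi_x}{r}\Big).
\]
We write $N_r^i(f)=T_r^i(f)-r^d\int f$ for $i\in\{0,1\}$. The regimes are separated by the function $V$ defined by
\[
\rho(y)=\min(1,|y|),\qquad K(r)=\E[\rho(\xi/r)^2],\qquad V(r)=r^dK(r).
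\]
For a non-null Schwartz function, $\Var[T_r^i(f)]$ is of order $V(r)$ (Proposition~\ref{prop:var}).

We now describe the non-Gaussian limits in dimension one. For $\alpha\in[1,2)$ and $\bc=(c_+,c_-)\in[0,\infty)^2$, put
\[
\nu_{\alpha,\bc}(dy)=(c_+\mathbf 1_{y>0}+c_-\mathbf 1_{y<0})\,|y|^{-1-\alpha}dy .
\]
For $\bc\ne0$ and $f\in\cS(\R)$, define the laws of $P_\bc(f)$ and $S_{\alpha,\bc}(f)$ by
\begin{align*}
\log\E[e^{\ii tP_\bc(f)}]&=\int_\R\Big(\int_\R\big(e^{\ii t(f(x+y)-f(x))}-1\big)dx\Big)\nu_{1,\bc}(dy),\\
\log\E[e^{\ii tS_{\alpha,\bc}(f)}]&=\int_\R\Big(\int_\R\big(e^{\ii tyf'(x)}-1\big)dx\Big)\nu_{\alpha,\bc}(dy).
\end{align*}
These integrals converge by Lemma~\ref{lem:F}. The variable $P_\bc(f)$ is the compensated sum of $f(x+y)-f(x)$ over a Poisson process of intensity $dx\,\nu_{1,\bc}(dy)$. For $f\neq0$ it has a positive fourth cumulant and all exponential moments, so it is neither Gaussian nor stable. The variable $S_{\alpha,\bc}(f)$ is strictly $\alpha$-stable. We write $\xi\in\DA(\alpha)$ if $\xi$ is in the domain of attraction of a stable law of index $\alpha$ (see Section~\ref{sec:not}).

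\begin{theorem}\label{thm:direct}
Let $f\in\cS(\R^d)$ be non-null and $i\in\{0,1\}$.
\begin{enumerate}
\item Assume that
\begin{equation}\tag{G}\label{G}
d\ge2,\quad\text{or}\quad V(r)\to\infty,\quad\text{or}\quad\E[|\xi|^2]<\infty .
\end{equation}
Then $\Var[T_r^i(f)]^{-1/2}N_r^i(f)\cvd\cN(0,1)$.
\item Assume that
\begin{equation}\tag{P}\label{P}
d=1\quad\text{and}\quad t\,\Pp(\pm\xi>t)\to c_\pm,\quad\text{with }0<c_++c_-<\infty .
\end{equation}
Then $N_r^i(f)\cvd P_\bc(f)$.
\item Assume that
\begin{equation}\tag{S}\label{S}
d=1,\quad\E[\xi^2]=\infty,\quad t\,\Pp(|\xi|>t)\to0,\quad\xi\in\DA(\alpha)\text{ for some }\alpha\in[1,2].
\end{equation}
For large $r$, let $A(r)$ be the solution of $rK(A)=1$. Then
\[
\frac{r}{A(r)}\,N_r^i(f)\cvd
\begin{cases}S_{\alpha,\bc}(f)&\text{if }\alpha<2,\\ \cN(0,\|f'\|_2^2)&\text{if }\alpha=2,\end{cases}
\]
where $\bc=\frac{\alpha(2-\alpha)}2(\theta,1-\theta)$ and $\theta=\lim_{t\to\infty}\Pp(\xi>t)/\Pp(|\xi|>t)$.
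\end{enumerate}
\end{theorem}

Our main result is that this list is complete. By the first point, only $d=1$ has to be considered.

\begin{theorem}\label{thm:converse}
Let $d=1$ and $i\in\{0,1\}$.
\begin{enumerate}
\item Let $f\in\cS(\R)$ be non-null. Suppose that, for some $a_r>0$ and $b_r\in\R$, the variable $(T_r^i(f)-b_r)/a_r$ converges in distribution as $r\to\infty$ to a non-degenerate variable $Z$. Then one of the following holds.
\begin{enumerate}
\item $V(r)\to\infty$, and $Z$ is Gaussian.
\item $0<\liminf V\le\limsup V<\infty$, and $Z$ is an affine image of some $P_\bc(f)$.
\item $V(r)\to0$, and $Z$ is Gaussian or an affine image of some $S_{\alpha,\bc}(f)$, $\alpha\in[1,2)$.
\end{enumerate}
\item For any given non-null $f\in\cS(\R)$, such a limit exists and is Gaussian if and only if $V(r)\to\infty$ or $\xi\in\DA(2)$.
\item Let $\mathcal E$ be the set of $f\in\cS(\R)$ such that $N_r^i(f)/a_r$ has a non-degenerate limit in distribution for some $a_r>0$, which may depend on $f$. If one of \eqref{G}, \eqref{P}, \eqref{S} holds, then $\mathcal E=\cS(\R)\setminus\{0\}$. Otherwise $\mathcal E$ is nowhere dense in $\cS(\R)$.
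\end{enumerate}
\end{theorem}

Theorem~\ref{thm:direct} covers all the cases of~\cite[Theorem~1.1]{M}; under~\eqref{eq:M}, the asymptotics of the variance are computed in~\cite[Proposition~2.2]{M}. It removes every assumption in the plane. It identifies the critical limit, which in~\cite{M} corresponds to $c_+=c_-$, and shows that it is never Gaussian. It also allows skewed tails and slowly varying corrections, and includes a stable regime of index one, for instance for symmetric $\xi$ with $\Pp(|\xi|>t)\sim1/(t\log t)$. Theorem~\ref{thm:converse} has no counterpart in~\cite{M}.

In the Gaussian regime the Schwartz assumption can be dropped, down to the optimal Sobolev exponent. Let $\xi'$ be an independent copy of $\xi$, let $\eta=\xi-\xi'$ and $\Delta_yf=f(\cdot+y)-f$, and put
\[
\sigma_r^2(f)=\frac{r^d}2\,\E\big[\|\Delta_{\eta/r}f\|_2^2\big]=r^d\int_{\R^d}|\hat f(k)|^2\big(1-|\varphi(k/r)|^2\big)dk,
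\qquad W_r(f)=T_r^1(f)-\E[T_r^1(f)\mid U].
\]

\begin{theorem}\label{thm:sobolev}
\begin{enumerate}
\item Assume \eqref{G}, and let $f\in L^1(\R^d)\cap H^1(\R^d)$ be non-null. Then $W_r(f)/\sigma_r(f)\cvd\cN(0,1)$. If moreover $\hat f(k)=o(|k|^{-1-d/2})$ at infinity, then $\Var[T_r^1(f)]^{-1/2}N_r^1(f)\cvd\cN(0,1)$.
\item Let $d\ge2$, $0<s<1$, and let $\xi$ be uniform on $[-1,1]^d$. There is a compactly supported $f\in H^s(\R^d)$ for which $W_r(f)/\sigma_r(f)$ does not converge to $\cN(0,1)$.
\end{enumerate}
\end{theorem}

The conditioning on $U$ is natural here. For $f\in L^1\cap H^1$, the uniform shift alone can produce a variance of larger order than $\sigma_r^2(f)$, see~\cite{Y}.

\begin{remark}
In point 3 of Theorem~\ref{thm:converse}, ``nowhere dense'' cannot be replaced by ``empty''. Suppose that $t\,\Pp(|\xi|>t)\to1$ while $t\,\Pp(\xi>t)$ has no limit. Then none of the three conditions holds. However, if $f$ is even, the kernel $G_1^f$ of Section~\ref{sec:id} is even, and Proposition~\ref{prop:key} shows that $N_r^i(f)$ converges to $P_{(1/2,1/2)}(f)$. We do not describe the exceptional set $\mathcal E$ for a general law.
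\end{remark}

\subsection{Main ideas of the proofs}

Given $U$, the statistic is a sum of independent variables. We use this directly in place of cumulants. The increments $\Delta_yf$ have size $\rho(y)$ in every $L^p$, and point 1 of Theorem~\ref{thm:direct} follows from this by a short argument.

On the line, we approximate the statistic by an infinitely divisible law whose exponent is linear in the rescaled law of $\xi$. Every subsequential limit is thus encoded by a finite measure $\mu$. If the statistic converges, then all the dilates of $\mu$ must give laws of the same type.

When $V$ tends neither to $0$ nor to $\infty$, two features of the limit forbid any change of normalization: the size of its largest jump, and the intensity of its small jumps. Averaging over dilations then identifies the limit.

When $V\to0$, the difficulty is that very rare and very large perturbations may interact with the tails of $f$, so there is no a priori compactness. We first work at record scales, in the spirit of P\'olya peaks~\cite[Section~2.5]{BGT}, where compactness is automatic. We then show that convergence forces these scales to have bounded gaps on a logarithmic scale.

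\subsection{General notations}\label{sec:not}

We use $\hat f(k)=\int f(x)e^{2\pi\ii k\cdot x}dx$ and $\varphi(k)=\E[e^{2\pi\ii k\cdot\xi}]$. For $u\in\R^d$ we set $T_{r,u}(f)=\sum_xf((x+u+\xi_x)/r)$, so that $T_r^0=T_{r,0}$ and $T_r^1=T_{r,U}$. The constants $c,C\in(0,\infty)$ may depend on $d$, $f$ and the law of $\xi$, but never on $r$ or $u$. We write $a\asymp b$ if $cb\le a\le Cb$. The total mass of a measure $\mu$ is $|\mu|$, and $\Rb=\R\cup\{\infty\}$ is the one-point compactification of $\R$. The function $K$ is continuous, positive and non-increasing, and $K(r)=2r^{-2}\int_0^rt\,\Pp(|\xi|>t)dt$.

We use two classical facts, see~\cite[Sections~VIII.2 and~XVII.5]{F}.

\emph{Domains of attraction.} For $\alpha<2$, one has $\xi\in\DA(\alpha)$ if and only if $\Pp(|\xi|>t)$ is regularly varying of index $-\alpha$ and $\Pp(\xi>t)/\Pp(|\xi|>t)$ converges. One has $\xi\in\DA(2)$ if and only if $\Pp(|\xi|>t)=o(K(t))$. In both cases $K$ is regularly varying of index $-\alpha$.

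\emph{Convergence of types.} If $(X_n-b_n)/a_n\to Z$ and $X_n/a_n'\to Y$ in distribution, with $a_n,a_n'>0$ and $Y,Z$ non-degenerate, then $Y$ has the law of $\kappa Z+b$ for some $\kappa>0$. If $b_n\equiv0$, one can take $b=0$.

\section{Mean and variance of linear statistics}\label{sec:var}

\begin{lemma}\label{lem:incr}
Let $f\in\cS(\R^d)$ and $p>0$. For all $y,u\in\R^d$ and $r\ge1$,
\[
\|\Delta_yf\|_\infty\le C\rho(y),\qquad\int|\Delta_yf|^p\le C\rho(y)^p,\qquad\sum_{x\in\Z^d}\Big|\Delta_yf\Big(\frac{x+u}r\Big)\Big|^p\le Cr^d\rho(y)^p,
\]
where $C$ is uniform on bounded subsets of $\cS(\R^d)$. Moreover, for every non-null $f\in L^2(\R^d)$ there is $c>0$ such that $\|\Delta_yf\|_2^2\ge c\rho(y)^2$ for all $y$.
\end{lemma}

\begin{proof}
For every $n$ we have $|\Delta_yf(x)|\le C_n\rho(y)\big((1+|x|)^{-n}+(1+|x+y|)^{-n}\big)$, using the mean value theorem when $|y|\le1$. Taking $n>d/p$ gives the upper bounds.

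The function $\|\Delta_yf\|_2^2=4\int|\hat f(k)|^2\sin^2(\pi k\cdot y)dk$ is continuous, positive for $y\ne0$, and tends to $2\|f\|_2^2$ at infinity. Choose $R$ such that $\hat f$ does not vanish a.e.\ on $B(0,R)$. For $|y|\le1/(2R)$, the function is at least $16\int_{B(0,R)}|\hat f(k)|^2(k\cdot y)^2dk$, which is a positive definite quadratic form in $y$.
\end{proof}

For $g\in\cS(\R^d)$, $\beta>0$, $r\ge 1$ and an integer $m\ge d+\beta$, the Poisson summation formula gives
\begin{equation}\label{eq:poisson}
\Big|\sum_{x\in\Z^d}g\Big(\frac{x+u}r\Big)-r^d\int g\Big|\le r^d\sum_{k\ne0}|\hat g(rk)|\le C_m r^{-\beta}\max_{|\gamma|\le m}\|\partial^\gamma g\|_1 .
\end{equation}
The second point below is a version of~\cite[Corollary~2.1]{M} that is uniform in the shift.

\begin{proposition}\label{prop:var}
Let $r\ge1$.
\begin{enumerate}
\item We have $V(r)\ge cr^{d-2}$. For non-null $f\in H^1(\R^d)$,
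\[
c_fV(r)\le\sigma_r^2(f)\le C\|f\|_{H^1}^2V(r),
\]
where $c_f>0$ and $C$ does not depend on $f$.
\item For $f\in\cS(\R^d)$ and every $\beta>0$, uniformly in $u$,
\[
\E[T_{r,u}(f)]=r^d\int f+O(r^{-\beta}),\qquad\Var[T_{r,u}(f)]=\sigma_r^2(f)+O(r^{-\beta}).
\]
The same estimates hold for $T_r^1(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tilde K(r)=\E[\rho(\eta/r)^2]$. Since $\rho(y/r)\ge\rho(y)/r$, both $K(r)$ and $\tilde K(r)$ are at least $cr^{-2}$. By subadditivity of $\rho$, we have $\tilde K\le4K$. Choose $M$ with $\Pp(|\xi'|\le M)\ge1/2$. On this event $\rho(\xi/r)\le\rho(\eta/r)+M/r$, so
\[
K(r)/2\le2\tilde K(r)+2M^2r^{-2}\le C\tilde K(r).
\]
Thus $\tilde K\asymp K$. Point 1 now follows from Lemma~\ref{lem:incr} and the bound $\|\Delta_yf\|_2\le C\rho(y)\|f\|_{H^1}$.

For point 2, independence and Fubini's theorem give
\[
\E[T_{r,u}(f)]=\E\sum_xf\Big(\frac{x+u+\xi}r\Big),\qquad
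\Var[T_{r,u}(f)]=\frac12\,\E\sum_x(\Delta_{\eta/r}f)^2\Big(\frac{x+u+\xi'}r\Big).
\]
Apply~\eqref{eq:poisson} inside the expectations. This is possible because the derivatives of $(\Delta_yf)^2$ have $L^1$ norms bounded uniformly in $y$. For $T_r^1$, condition on $U$.
\end{proof}

\section{Gaussian limits}\label{sec:gauss}

\subsection{A quantitative central limit theorem}

Define
\[
\varepsilon(r)=\frac1{K(r)}\,\E\Big[\rho(\xi/r)^2\min\Big(1,\frac{\rho(\xi/r)}{\sqrt{V(r)}}\Big)\Big].
\]
The next result contains point 1 of Theorem~\ref{thm:direct}.

\begin{theorem}\label{thm:BE}
Let $d\ge1$, let $f\in\cS(\R^d)$ be non-null and $i\in\{0,1\}$. For all large $r$,
\[
\sup_{t\in\R}\Big|\Pp\big(\Var[T_r^i(f)]^{-1/2}N_r^i(f)\le t\big)-\Pp(\cN(0,1)\le t)\Big|\le C\varepsilon(r).
\]
Under \eqref{G}, $\varepsilon(r)\to0$. If $\E[|\xi|^3]<\infty$, then $\varepsilon(r)=O(r^{-d/2})$.
\end{theorem}

\begin{proof}
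We use the following form of the Berry--Esseen theorem~\cite[Theorem~2.1]{CS}. If the $Y_j$ are independent and centered with $\sum\E[Y_j^2]=1$, then the Kolmogorov distance between $\sum Y_j$ and $\cN(0,1)$ is at most $4.1\sum\E[g(Y_j)]$, where $g(y)=\min(y^2,|y|^3)$. It extends to series by truncation.

Fix $u$. Put $X_x=f((x+u+\xi_x)/r)$ and $s^2=\Var[T_{r,u}(f)]$, so that $s^2\asymp V(r)$ for large $r$. The convex function $|y|^3/(1+|y|)$ lies between $g/2$ and $g$. Hence Jensen's inequality and Lemma~\ref{lem:incr} give
\begin{align*}
\sum_x\E\Big[g\Big(\frac{X_x-\E X_x}s\Big)\Big]
&\le2\,\E\sum_xg\Big(\frac1s\,\Delta_{\eta/r}f\Big(\frac{x+u+\xi'}r\Big)\Big)\\
&\le\frac{Cr^d}{s^2}\,\E\Big[\rho(\eta/r)^2\min\Big(1,\frac{\rho(\eta/r)}s\Big)\Big]\le C\varepsilon(r).
\end{align*}
The last step uses $\rho(\eta/r)\le2\max(\rho(\xi/r),\rho(\xi'/r))$.

By Proposition~\ref{prop:var}, replacing $\E[T_{r,u}(f)]$ by $r^d\int f$ and $s^2$ by $\Var[T_r^i(f)]$ costs $O(r^{-d/2})$ in Kolmogorov distance. This error is $O(\varepsilon(r))$. Indeed, the event $\{\rho(\xi/r)^2\ge K(r)/2\}$ carries at least half of the expectation $K(r)$, so $\varepsilon(r)\ge\frac12(2r^d)^{-1/2}$. Taking $u=0$, or averaging over $u=U$, proves the bound.

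We always have $\varepsilon(r)\le V(r)^{-1/2}$. If $d\ge2$ and $\E[|\xi|^2]=\infty$, then $V(r)\ge\E[\min(|\xi|^2,r^2)]\to\infty$. Finally, the bound $K(r)\ge cr^{-2}$ gives
\[
\varepsilon(r)\le C\,\E\big[|\xi|^2\min(1,|\xi|r^{-d/2})\big].
\]
This tends to $0$ if $\E[|\xi|^2]<\infty$, and is $O(r^{-d/2})$ if $\E[|\xi|^3]<\infty$.
\end{proof}

\subsection{Test functions in a Sobolev space}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
Let $f\in L^1\cap L^2$. The series $T_r^1(f)$ converges absolutely in $L^1(\Pp)$. Averaging its conditional variance over $U$ gives $\E[W_r(f)^2]=\sigma_r^2(f)$.

\emph{Point 1.} For non-null $g\in\cS(\R^d)$, Theorem~\ref{thm:BE} and Proposition~\ref{prop:var} show that $W_r(g)/\sigma_r(g)$ converges to $\cN(0,1)$. Since $W_r$ is linear,
\[
\Big\|\frac{W_r(f)}{\sigma_r(f)}-\frac{W_r(g)}{\sigma_r(g)}\Big\|_{L^2(\Pp)}\le\frac{2\sigma_r(f-g)}{\sigma_r(f)}\le C_f\|f-g\|_{H^1}
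\]
for all $r\ge1$. The first claim follows by density.

The periodic function $u\mapsto\E[T_{r,u}(f)]$ has mean $r^d\int f$, and its Fourier coefficients have modulus at most $r^d|\hat f(rk)|$. Under the additional assumption, Parseval's identity gives
\[
\E\big[(N_r^1(f)-W_r(f))^2\big]\le r^{2d}\sum_{k\ne0}|\hat f(rk)|^2=o(r^{d-2})=o(\sigma_r^2(f)).
\]
This proves the second claim.

\emph{Point 2.} Choose $a\in(d/2-1,d/2-s)$ and $f(x)=|x|^{-a}\chi(x)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Use $|f(x)|\le C|x|^{-a}$ on $\{|x|\le2|y|\}$ and $|\nabla f(x)|\le C|x|^{-a-1}$ elsewhere. This gives $\|\Delta_yf\|_2^2\le C|y|^{d-2a}$. Hence $f\in H^s$ and $\sigma_r(f)\le Cr^a$.

Write $W_r(f)/\sigma_r(f)=Y+R$, where $Y$ is the contribution of the site $x=0$. Given $U$, the variables $Y$ and $R$ are independent and centered, so $\E[R^2]\le1$. For large $r$,
\[
Y=\frac{r^a}{\sigma_r(f)}\Big(|U+\xi_0|^{-a}-\E\big[|U+\xi_0|^{-a}\mid U\big]\Big).
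\]
The conditional expectation is bounded, and the conditional density of $U+\xi_0$ equals $2^{-d}$ on $B(0,1/2)$. Thus $\Pp(Y>2t\mid U)\ge ct^{-d/a}$ for $t\ge1$, and
\[
\Pp(Y+R>t)\ge ct^{-d/a}\,\Pp(R\ge-t)\ge ct^{-d/a}(1-t^{-2}).
\]
Since $c$ does not depend on $r$ or $t$, a Gaussian limit is impossible.
\end{proof}

\section{Non-Gaussian limits}\label{sec:nongauss}

From now on $d=1$. We also assume that $\E[\xi^2]=\infty$, since otherwise \eqref{G} holds. Equivalently, $B^2K(B)\to\infty$ as $B\to\infty$.

\subsection{An infinitely divisible approximation}\label{sec:id}

For $f\in\cS(\R)$ and $y\in\R$, set $D_{h,y}f=h^{-1}\Delta_{hy}f$ if $h\in(0,1]$, and $D_{0,y}f=yf'$. Define
\[
F_h^f(y)=\int_\R\big(e^{\ii D_{h,y}f(x)}-1\big)dx,\qquad
G_h^f(y)=\frac{F_h^f(y)}{\rho(y)^2}\ \ (y\ne0),\qquad G_h^f(0)=-\frac{\|f'\|_2^2}2 .
\]

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item For $p\in(0,1]$, we have $|F_h^f(y)|\le C_p\min(y^2,|y|^p)$, uniformly for $h\in[0,1]$ and $f$ in a bounded subset of $\cS(\R)$.
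\item The map $(h,y)\mapsto G_h^f(y)$ is continuous on $[0,1]\times\R$. The function $G_1^f$ extends continuously to $\Rb$, with $G_1^f(\infty)=2\int(\cos f-1)$.
\item If $f$ is non-null, then $-\Re F_0^f(y)\ge c\rho(y)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=D_{h,y}f=y\int_0^1f'(\cdot+\tau hy)d\tau$. Since $\int D=0$, we have
\[
|F_h^f(y)|\le\tfrac12\|D\|_2^2\le Cy^2,\qquad\big|F_h^f(y)+\tfrac12\|D\|_2^2\big|\le\tfrac16\|D\|_3^3\le C|y|^3 .
\]
Also $|F_h^f(y)|\le2\int|D|^p\le C|y|^p$ by Lemma~\ref{lem:incr}. This proves point 1.

The function $D$ depends continuously on $(h,y)$ in $L^1$, and $D/y\to f'$ in $L^2$ as $y\to0$, uniformly in $h$. This gives the continuity on $[0,1]\times\R$. As $|y|\to\infty$,
\[
F_1^f(y)-2\int(\cos f-1)=\int\big(e^{\ii f(x+y)}-1\big)\big(e^{-\ii f(x)}-1\big)dx\longrightarrow0 .
\]

Finally, $-\Re G_0^f$ is continuous and positive on $\R$. Let $I$ be a compact interval of positive length on which $f''$ does not vanish. By a change of variable and the Riemann--Lebesgue lemma, $\int_I(1-\cos(yf'(x)))dx\to|I|$ as $|y|\to\infty$. This proves point 3.
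\end{proof}

For $h=1$, let $\mu$ be a finite measure on $\Rb$. For $h=0$, let $\mu$ be a finite measure on $\R$ with $\int|y|^{1/4}\mu(dy)<\infty$. In both cases, set
\[
\Psi_h(\mu,f)=\int G_h^f\,d\mu,\qquad\nu=\rho^{-2}\mu\quad\text{on }\R\setminus\{0\}.
\]
By dominated convergence, $\Psi_h(\mu,\cdot)$ is continuous on $\cS(\R)$. The function $t\mapsto\Psi_h(\mu,tf)$ is the characteristic exponent of an infinitely divisible variable $Z_h(\mu,f)$, with Gaussian variance $\mu(\{0\})\|f'\|_2^2$. Its L\'evy measure on $\R\setminus\{0\}$ is the image of $dx\,\nu(dy)$ under $(x,y)\mapsto D_{h,y}f(x)$. When $h=1$, one adds to it $\mu(\{\infty\})$ times the images of $dx$ under $f$ and $-f$.

Let $f\ne0$ and $\mu\ne0$. Then $Z_h(\mu,f)$ is non-degenerate, and it is Gaussian if and only if $\mu$ is a multiple of $\delta_0$. The variable $Z_1(\mu,f)$ is centered, and Lemma~\ref{lem:incr} gives
\begin{equation}\label{eq:varZ}
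\Var[Z_1(\mu,f)]\asymp|\mu|,
\end{equation}
with constants depending only on $f$. In this notation,
\[
P_\bc(f)=Z_1(\rho^2\nu_{1,\bc},f),\qquad S_{\alpha,\bc}(f)=Z_0(\rho^2\nu_{\alpha,\bc},f).
\]

The law of $\xi$ will enter through the measures
\[
\mu_{r,B}(dy)=r\rho(y)^2\,\Pp(\xi/B\in dy),\qquad|\mu_{r,B}|=rK(B).
\]

\begin{proposition}\label{prop:key}
Let $f\in\cS(\R)$, $i\in\{0,1\}$, and $r_n,B_n\to\infty$. Put $h_n=B_n/r_n$ and $\mu_n=\mu_{r_n,B_n}$. Suppose that $\mu_n$ converges weakly on $\Rb$ to a finite measure $\mu$.
\begin{enumerate}
\item If $h_n=1$ for all $n$, then $N_{r_n}^i(f)\to Z_1(\mu,f)$ in distribution.
\item If $h_n\to0$ and $\mu_n(|y|>s)\le Cs^{-1/2}$ for all $s\ge1$ and all $n$, then $N_{r_n}^i(f)/h_n\to Z_0(\mu,f)$ in distribution.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $n$ from $r$, $B$ and $h$. Note that $rK(B)$ is bounded. Put
\[
m=\E[\rho(\xi/r)]/h=\E[\min(|\xi|,r)]/B .
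\]
We first show that $rm^2\to0$. For every fixed $M$, the Cauchy--Schwarz inequality gives
\[
\E[\min(|\xi|,r)]\le\E[\min(|\xi|,B)]+r\,\Pp(|\xi|>B)\le M+\Pp(|\xi|>M)^{1/2}BK(B)^{1/2}+rK(B).
\]
Moreover $r/B^2=rK(B)/(B^2K(B))\to0$. Hence $\limsup\sqrt r\,m\le C\,\Pp(|\xi|>M)^{1/2}$, and we let $M\to\infty$.

By~\eqref{eq:poisson}, uniformly in $u$,
\[
\frac1h\Big(T_{r,u}(f)-r\int f\Big)=\sum_{x\in\Z}\frac1h\,\Delta_{\xi_x/r}f\Big(\frac{x+u}r\Big)+O(1/B).
\]
Let $z(x)=\E[\exp(\ii h^{-1}\Delta_{\xi/r}f(x))]-1$ and $z_x=z((x+u)/r)$. The characteristic function at $1$ of the series is $\prod_x(1+z_x)$. Lemma~\ref{lem:incr}, applied to $f$ and to $f'$, gives
\[
\sup_x|z_x|\le Cm,\qquad\sum_x|z_x|\le Crm,\qquad\|z'\|_1\le Cm .
\]
Since $|1+z_x|\le1$ and $\Re z_x\le0$, we obtain
\[
\Big|\prod_x(1+z_x)-e^{\sum_xz_x}\Big|\le\frac12\sum_x|z_x|^2\le Crm^2,\qquad
\Big|\sum_xz_x-r\int z\Big|\le\|z'\|_1\le Cm .
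\]
Both bounds tend to $0$, uniformly in $u$. Finally,
\[
r\int z=r\,\E[F_h^f(\xi/B)]=\int G_h^f\,d\mu_n .
\]
In the first case, this converges to $\Psi_1(\mu,f)$ because $G_1^f$ is continuous on $\Rb$. In the second case, $G_{h_n}^f\to G_0^f$ locally uniformly and $|G_{h_n}^f(y)|\le C(1+|y|^{1/4})$. This bound is uniformly integrable with respect to the $\mu_n$, so the limit is $\Psi_0(\mu,f)$. To conclude, take $u=0$ or average over $u=U$, and replace $f$ by $tf$.
\end{proof}

\subsection{Poissonian and stable limits}

\begin{proof}[Proof of points 2 and 3 of Theorem~\ref{thm:direct}]
Assume \eqref{P}. Then $\E[\xi^2]=\infty$, and $r\,\Pp(\pm\xi>sr)\to c_\pm/s$ for all $s>0$. Moreover $|\mu_{r,r}|=V(r)\to2(c_++c_-)$, which is the total mass of $\rho^2\nu_{1,\bc}$. Hence no mass accumulates at $0$ or $\infty$, and $\mu_{r,r}\to\rho^2\nu_{1,\bc}$. Point 1 of Proposition~\ref{prop:key} applies.

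Assume \eqref{S}. Then $V\to0$. With $B=A(r)$, the measure $\mu_{r,B}$ is a probability measure and $h=B/r=V(B)\to0$. Since $K$ is regularly varying of index $-\alpha\le-1$, Potter's bound~\cite[Theorem~1.5.6]{BGT} gives, for large $B$ and $s\ge1$,
\[
\mu_{r,B}(|y|>s)\le K(sB)/K(B)\le2s^{-1/2}.
\]
If $\alpha=2$, then $\Pp(|\xi|>sB)/K(B)\to0$ for all $s>0$, so $\mu_{r,B}\to\delta_0$. If $\alpha<2$, Karamata's theorem gives $K(B)\sim\frac2{2-\alpha}\Pp(|\xi|>B)$, so that $r\,\Pp(\pm\xi>sB)\to c_\pm s^{-\alpha}/\alpha$. As $\rho^2\nu_{\alpha,\bc}$ has mass one, it is the limit of $\mu_{r,B}$. Point 2 of Proposition~\ref{prop:key} applies.
\end{proof}

\begin{remark}
The standard deviation need not be the right normalization, even for a Gaussian limit. Let $\xi$ be symmetric with $\Pp(|\xi|>t)=t^{-2}$ for $t\ge1$. Then $A(r)^2\sim r\log r$, while $\sigma_r^2(f)\sim2\|f'\|_2^2\,r^{-1}\log r$. Thus $\Var[T_r^i(f)]^{-1/2}N_r^i(f)$ converges to $\cN(0,1/2)$.
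\end{remark}

\section{The converse in dimension one}\label{sec:conv}

In Sections~\ref{sec:crit} and~\ref{sec:van}, we fix a non-null $f\in\cS(\R)$ and assume that
\begin{equation}\label{eq:hyp}
(T_r^i(f)-b_r)/a_r\cvd Z,\qquad Z\text{ non-degenerate}.
\end{equation}

We need the action of dilations on the measures $\mu$. For $s>0$, the function $w_s(y)=\rho(y/s)^2/\rho(y)^2$ extends continuously to $\Rb$, with $w_s(0)=s^{-2}$ and $w_s(\infty)=1$. Let $\Theta_s\mu$ be the image of $w_s\mu$ under $y\mapsto y/s$, and let $k_\mu(s)=|\Theta_s\mu|$. Thus $\Theta_s$ replaces $\nu$ by its image under $y\mapsto y/s$, and $\nu(|y|>s)\le k_\mu(s)$. Since $\Theta_s$ is weakly continuous and $\Theta_s\mu_{r,B}=\mu_{r,sB}$,
\begin{equation}\label{eq:dil}
\mu_{r_n,B_n}\to\mu\quad\Longrightarrow\quad\mu_{r_n,sB_n}\to\Theta_s\mu\quad\text{and}\quad r_nK(sB_n)\to k_\mu(s).
\end{equation}

\subsection{The critical regime}\label{sec:crit}

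Let $\cM$ be the set of non-zero finite measures on $\Rb$ that are weak limit points of $\mu_{r,r}$ as $r\to\infty$. By compactness of $\Rb$, their masses are exactly the limit points of $V$ in $(0,\infty)$. By~\eqref{eq:dil}, $\cM$ is invariant under $\mu\mapsto\mu^s:=s\Theta_s\mu$.

\begin{proposition}\label{prop:crit}
Assume~\eqref{eq:hyp}, and that $V$ tends neither to $0$ nor to $\infty$. Then $V(r)\asymp1$ for large $r$, and the measures of $\cM$ have no atom at $0$ or $\infty$. The law of $Z_1(\mu,f)$ is the same for all $\mu\in\cM$. It is the law of some $P_\bc(f)$, and $Z$ is an affine image of it.
\end{proposition}

\begin{proof}
As $V$ is continuous, its limit points form an interval of $[0,\infty]$. By assumption this interval meets $(0,\infty)$, so $\cM$ is not empty. By Proposition~\ref{prop:key} and convergence of types, $Z$ is infinitely divisible with finite variance, and for each $\mu\in\cM$ there is $\kappa(\mu)>0$ such that
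\begin{equation}\label{eq:kappa}
Z_1(\mu,f)\overset d=\kappa(\mu)(Z-\E Z).
\end{equation}

\emph{Step 1: $Z$ is not Gaussian.} Suppose that it is. Then each $\mu\in\cM$ is a multiple of $\delta_0$, so $|\mu^2|=|\mu|/2$. By compactness, for all $0<\delta<M<\infty$, we have $V(2r)\le\frac34V(r)$ whenever $r$ is large and $V(r)\in[\delta,M]$. We also have $V(sr)\le sV(r)$ for all $s\ge1$.

Choose $M>\liminf V$, then $\delta<M/2$, and then a large $r_0$ with $V(r_0)\le M$. The sequence $V(2^nr_0)$ decreases geometrically until it falls below $\delta$, and after that it never exceeds $2\delta$. Hence $\limsup V\le4\delta$. As $\delta$ is arbitrary, $V\to0$, which is excluded.

\emph{Step 2: $V\asymp1$.} Let $\Pi_\mu$ be the L\'evy measure of $Z_1(\mu,f)$, and let $R(\mu)\le2\|f\|_\infty$ be the supremum of $|z|$ on its support. By~\eqref{eq:kappa} and Step 1, $R(\mu)=\kappa(\mu)R_Z$ for a constant $R_Z\in(0,\infty)$. By~\eqref{eq:varZ}, $|\mu|\asymp\kappa(\mu)^2$. Therefore
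\begin{equation}\label{eq:R}
R(\mu)^2\asymp|\mu|\qquad\text{uniformly on }\cM .
\end{equation}
Suppose that some $\mu\in\cM$ is supported in a bounded interval $[-y_0,y_0]$. For $s\ge1$ we then have $R(\mu^s)\le\|f'\|_\infty y_0/s$, whereas $|\mu^s|\ge|\mu|/s$. This contradicts~\eqref{eq:R} as $s\to\infty$.

So $\infty$ belongs to the support of each $\mu\in\cM$. Since $\liminf_{|y|\to\infty}\|\Delta_yf\|_\infty\ge\|f\|_\infty$, this implies $R(\mu)\ge\|f\|_\infty$. By~\eqref{eq:R}, $|\mu|\asymp1$ on $\cM$. The limit points of $V$ form an interval, so $V(r)\asymp1$ for large $r$. We also obtain
\begin{equation}\label{eq:k}
c\le s\,k_\mu(s)\le C\qquad(s>0,\ \mu\in\cM).
\end{equation}
Since $k_\mu(s)\ge s^{-2}\mu(\{0\})+\mu(\{\infty\})$, there is no atom at $0$ or $\infty$.

\emph{Step 3: $\kappa(\mu^s)=\kappa(\mu)$.} For $p\in(1,2]$, put
\[
I(p)=\int_{|y|\le1}|y|^p\nu(dy),\qquad J_s(p)=\int|z|^p\,\Pi_{\mu^s}(dz)=s\int\|\Delta_{y/s}f\|_p^p\,\nu(dy).
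\]
Both are finite, because $\nu(|y|>t)\le C/t$ for all $t>0$.

We claim that $I(p)\to\infty$ as $p\downarrow1$. Otherwise $\int\rho\,d\nu<\infty$. As $t\rho(y/t)^2\le\rho(y)$ for $t\le1$, dominated convergence would give $t\,k_\mu(t)\to0$ as $t\to0$, contrary to~\eqref{eq:k}.

For each $\delta>0$, the region $|y|>\delta$ contributes to $I(p)$ and $J_s(p)$ amounts that stay bounded as $p\downarrow1$. Moreover, $|y|^{-p}\|\Delta_yf\|_p^p\to\|f'\|_1$ as $(y,p)\to(0,1)$. It follows that, for every fixed $s>0$,
\[
J_s(p)\sim\|f'\|_1I(p)\qquad(p\downarrow1).
\]
On the other hand, \eqref{eq:kappa} gives $J_s(p)/J_1(p)=(\kappa(\mu^s)/\kappa(\mu))^p$. Letting $p\downarrow1$ proves that $\kappa(\mu^s)=\kappa(\mu)$.

\emph{Step 4: identification.} By Step 3, for every $t$, the quantity
\[
\Psi_1(\mu^s,tf)=s\int F_1^{tf}(y/s)\,\nu(dy)
\]
does not depend on $s$. Lemma~\ref{lem:avg} with $\alpha=1$ shows that $Z_1(\mu,f)\overset d=P_\bc(f)$ for some $\bc$, necessarily non-zero. The supremum of $|z|$ on the support of the L\'evy measure of $P_\bc(f)$ equals $\sup f-\inf f$, whatever $\bc\ne0$ is. So $\kappa(\mu)=(\sup f-\inf f)/R_Z$ does not depend on $\mu$, and~\eqref{eq:kappa} concludes the proof.
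\end{proof}

\subsection{The regime of vanishing variance}\label{sec:van}

Consider the probability measures $\mu_B=\mu_{1/K(B),B}$. Let $\cL$ be the set of their weak limit points on $\Rb$ as $B\to\infty$. For $C_0\ge1$, we call the scale $B$ \emph{$C_0$-regular} if
\[
K(sB)\le C_0s^{-1/2}K(B)\qquad\text{for all }s\ge1 .
\]
For such $B$ we have $\mu_B(|y|>s)\le C_0s^{-1/2}$ when $s\ge1$.

\begin{proposition}\label{prop:van}
Assume~\eqref{eq:hyp} and $V\to0$. Then $Z$ is stable of some index $\alpha\in[1,2]$. There is $C_0$ such that all large $B$ are $C_0$-regular. If $\alpha=2$, then $\xi\in\DA(2)$. If $\alpha<2$, then $Z$ is an affine image of some $S_{\alpha,\bc}(f)$, and each $\mu\in\cL$ satisfies $\mu(\{0,\infty\})=0$ and, for all $t>0$,
\begin{equation}\label{eq:strict}
\Psi_0(\mu,tf)=t^\alpha\Psi_0(\mu,f),\qquad|\Psi_0(\mu,tg)|\le C_gt^\alpha\quad\text{for every }g\in\cS(\R).
\end{equation}
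\end{proposition}

\begin{proof}
\emph{Step 1: limits along regular scales.} Let $B_n\to\infty$ be $C_0$-regular scales such that $\mu_{B_n}\to\mu$. Then $\mu$ is a probability measure on $\R$, and $k_\mu(s)=\lim K(sB_n)/K(B_n)$ by~\eqref{eq:dil}. Write $\Psi(t)=\Psi_0(\mu,tf)$.

For $\lambda>0$, apply point 2 of Proposition~\ref{prop:key} with $r_n=\lambda/K(B_n)$. This is allowed because $h_n=V(B_n)/\lambda\to0$. The limit has exponent $\lambda\Psi$. By convergence of types, these laws are affine images of $Z$ for all $\lambda>0$. Taking integer $\lambda$ shows that $Z$ is stable. If $\alpha\in(0,2]$ is its index, then $-\Re\Psi(t)=\gamma|t|^\alpha$ for some $\gamma>0$.

Since $F_0^{tf}(y)=F_0^f(ty)$, Lemma~\ref{lem:F} gives, for $t>0$ and $p\in(0,1]$,
\begin{equation}\label{eq:sandwich}
c\,k_\mu(1/t)\le\gamma t^\alpha\le|\Psi(t)|\le C_p\int\frac{\min(|ty|^2,|ty|^p)}{\rho(y)^2}\,\mu(dy).
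\end{equation}
Here the integrand equals $t^2$ at $y=0$, and $c$, $C_p$ do not depend on $\mu$. Taking $t=1$ shows that $\gamma\ge c$.

\emph{Step 2: $\alpha\ge1$.} The function $V$ is continuous, positive and tends to $0$. So there are scales $B_n\to\infty$ such that $V(sB_n)\le V(B_n)$ for all $s\ge1$. They are $1$-regular, and Step 1 applies along a subsequence. The limit satisfies $\mu(|y|>s)\le k_\mu(s)\le1/s$ for $s\ge1$, so it has moments of all orders $p<1$. By~\eqref{eq:sandwich}, $\gamma t^\alpha\le C_p't^p$ for $t\le1$. Hence $\alpha\ge p$ for all $p<1$.

\emph{Step 3: all large scales are regular.} Put $H(B)=B^{1/2}K(B)$, which is continuous, positive and tends to $0$. A scale $B$ is $1$-regular exactly when it maximizes $H$ on $[B,\infty)$.

Let $\mu$ be a limit along $1$-regular scales. Then $\int_{|y|>1}|y|^{1/4}\mu(dy)\le2$. For $t\ge1$ and $|y|\le1$ we have $\min(|ty|^2,|ty|^{1/4})\le t^{1/4}\rho(ty)^2$. Therefore Step 2 and~\eqref{eq:sandwich} give
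\[
ct\le\gamma t^\alpha\le Ct^{1/4}\big(k_\mu(1/t)+2\big)\qquad(t\ge1).
\]
So there is $t_0>1$, independent of $\mu$, such that $k_\mu(1/t_0)\ge2t_0^{1/2}$. By compactness,
\begin{equation}\label{eq:back}
H(B/t_0)>H(B)\qquad\text{for every sufficiently large $1$-regular scale }B .
\end{equation}

Now let $B$ be any large scale, and let $B^*$ maximize $H$ on $[B,\infty)$. Then $B^*$ is $1$-regular, and~\eqref{eq:back} forces $B^*/t_0<B$. As $K$ is non-increasing,
\[
H(sB)\le H(B^*)\le t_0^{1/2}H(B)\qquad(s\ge1).
\]
Thus all large scales are $t_0^{1/2}$-regular, and Step 1 applies to every $\mu\in\cL$.

\emph{Step 4: identification.} If $\alpha=2$, then $Z_0(\mu,f)$ is Gaussian for all $\mu\in\cL$, so $\cL=\{\delta_0\}$. Hence $\Pp(|\xi|>B)/K(B)=\mu_B(|y|>1)\to0$, that is, $\xi\in\DA(2)$.

Let $\alpha<2$ and $\mu\in\cL$. By~\eqref{eq:sandwich}, $k_\mu(s)\le Cs^{-\alpha}$ for all $s>0$. In particular $\mu(\{0\})=0$. For all $v\in\R$ we have $\min(v^2,|v|^{1/4})\le2\sum_{j\ge0}2^{j/4}\rho(2^{-j}v)^2$. So Lemma~\ref{lem:F} gives, for every $g\in\cS(\R)$ and $t>0$,
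\[
|\Psi_0(\mu,tg)|\le C_g\sum_{j\ge0}2^{j/4}k_\mu(2^j/t)\le C_g't^\alpha .
\]
On $t>0$, a stable exponent has the form $\zeta t^\alpha+\ii bt$ if $\alpha\ne1$, and $\zeta t+\ii bt\log t$ if $\alpha=1$. The last bound with $g=f$ forces $b=0$, which proves~\eqref{eq:strict}. Consequently, for each $t\in\R$,
\[
s^\alpha\int F_0^{tf}(y/s)\,\nu(dy)=s^\alpha\Psi(t/s)=\Psi(t)\qquad\text{for all }s>0 .
\]
Lemma~\ref{lem:avg} shows that $Z_0(\mu,f)\overset d=S_{\alpha,\bc}(f)$ for some $\bc\ne0$.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $\E[\xi^2]<\infty$, then $V\to0$, $\xi\in\DA(2)$ and \eqref{G} holds, so all three points follow from Theorem~\ref{thm:direct} and convergence of types. The same is true if $V\to\infty$. We exclude these two cases from now on.

Point 1 follows from Propositions~\ref{prop:crit} and~\ref{prop:van}. So does the necessity in point 2, because $P_\bc(f)$ and $S_{\alpha,\bc}(f)$ are not Gaussian. For the sufficiency, a variable in $\DA(2)$ is integrable, so \eqref{S} holds with $\alpha=2$.

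The first half of point 3 is Theorem~\ref{thm:direct}. For the second half, suppose that the closure of $\mathcal E$ contains a non-empty open set $O$. We show that \eqref{P} or \eqref{S} holds.

Suppose first that $V$ does not tend to $0$, and let $\mu,\mu'\in\cM$. By Proposition~\ref{prop:crit}, $\Psi_1(\mu,tf)=\Psi_1(\mu',tf)$ for all $t\in\R$ and $f\in\mathcal E$. By continuity, this also holds for $f\in O$. Lemma~\ref{lem:inj} gives $\mu=\mu'$. As $V\asymp1$, the measures $\mu_{r,r}$ converge to the only element $\mu$ of $\cM$, and $\mu^s=\mu$ for all $s$. This invariance means that $\nu=\nu_{1,\bc}$ for some $\bc\ne0$. Hence $r\,\Pp(\pm\xi>r)\to c_\pm$, which is \eqref{P}.

Suppose now that $V\to0$, so that $t\,\Pp(|\xi|>t)\le V(t)\to0$. If some $f\in\mathcal E$ has a Gaussian limit, then \eqref{S} holds with $\alpha=2$. Otherwise each $f\in\mathcal E$ has an index $\alpha_f\in[1,2)$. Fix $\mu\in\cL$. For $f,g\in\mathcal E$, \eqref{eq:strict} gives $t^{\alpha_g}\le Ct^{\alpha_f}$ for all $t>0$. So all these indices are equal to the same $\alpha$.

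By~\eqref{eq:strict} again,
\[
\Psi_0(s^\alpha\Theta_s\mu,tf)=s^\alpha\Psi_0(\mu,tf/s)=\Psi_0(\mu,tf)
\]
for $f\in\mathcal E$, and hence for $f\in O$. Lemma~\ref{lem:inj} gives $s^\alpha\Theta_s\mu=\mu$ for all $s>0$. Thus $\mu=\rho^2\nu_{\alpha,\bc}$, where $c_++c_-=\alpha(2-\alpha)/2$ because $|\mu|=1$.

It remains to see that $\bc$ does not depend on $\mu$. Let $\mu,\mu'\in\cL$ and $f\in\mathcal E$. The statistic $N_r^i(f)/a_r$ converges without further centering. By convergence of types, $Z_0(\mu',f)\overset d=\kappa Z_0(\mu,f)$ for some $\kappa>0$. Since $\Re F_0^{tf}$ is even, the real parts of the two exponents depend only on $c_++c_-$, so they coincide. This forces $\kappa=1$. By continuity in $f$ and Lemma~\ref{lem:inj}, $\mu=\mu'$.

Therefore $\mu_B$ converges to $\rho^2\nu_{\alpha,\bc}$, and
\[
\Pp(\pm\xi>sB)/K(B)\longrightarrow c_\pm s^{-\alpha}/\alpha\qquad\text{for all }s>0 .
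\]
This shows that $\xi\in\DA(\alpha)$, so \eqref{S} holds.
\end{proof}

\section{Results related to the limiting exponents}\label{sec:tech}

The first lemma replaces a measure by an average of its dilates.

\begin{lemma}\label{lem:avg}
Let $\alpha\in[1,2)$, and let $\nu$ be a measure on $\R\setminus\{0\}$ with $\nu(|y|>s)\le Cs^{-\alpha}$ for all $s>0$. There is $\bc\in[0,\infty)^2$ with the following property. If $F$ is measurable, $|F(y)|\le C_F\min(y^2,|y|^{1/4})$, and $s^\alpha\int F(y/s)\nu(dy)$ does not depend on $s>0$, then $\int F\,d\nu=\int F\,d\nu_{\alpha,\bc}$.
\end{lemma}

\begin{proof}
Let $m_\pm$ be the image under $y\mapsto\log|y|$ of the restriction of $|y|^\alpha\nu(dy)$ to $\{\pm y>0\}$. These measures give uniformly bounded mass to intervals of length one. Choose a subsequence of integers $n$ along which $m_\pm([0,n])/n$ converge, and call the limits $c_\pm$.

The functions $g_\pm(v)=e^{-\alpha v}F(\pm e^v)$ satisfy $|g_\pm(v)|\le C_Fe^{-\delta|v|}$ for some $\delta>0$. With $s=e^w$, the assumption on $F$ reads
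\[
\int F\,d\nu=\sum_\pm\int g_\pm(v-w)\,m_\pm(dv)\qquad\text{for all }w\in\R .
\]
We average this identity over $w\in[0,n]$. The integral $\int_0^ng_\pm(v-w)dw$ differs from $\mathbf 1_{[0,n]}(v)\int g_\pm$ by at most $C(e^{-\delta|v|}+e^{-\delta|v-n|})$. Hence
\[
\int F\,d\nu=\sum_\pm\frac{m_\pm([0,n])}n\int g_\pm+O(1/n)\longrightarrow\sum_\pm c_\pm\int_0^\infty F(\pm y)\,y^{-1-\alpha}dy .\qedhere
\]
\end{proof}

The second lemma shows that an open set of test functions determines $\mu$.

\begin{lemma}\label{lem:inj}
Let $h\in\{0,1\}$, and let $\mu,\mu'$ be finite measures on $\R\setminus\{0\}$, with a finite moment of order $1/4$ if $h=0$. Let $O\subset\cS(\R)$ be open and non-empty. If $\Psi_h(\mu,tf)=\Psi_h(\mu',tf)$ for all $t\in\R$ and $f\in O$, then $\mu=\mu'$.
\end{lemma}

\begin{proof}
Let $h=1$. For $m=2,3$, the $m$-th cumulant of $Z_1(\mu,f)$ is $\iint(\Delta_yf)^m\,dx\,\nu(dy)$. This is a polynomial in $f$, so it is determined on $\cS(\R)$ by its values on $O$. By polarization, these values also determine the associated symmetric multilinear forms. If $f,g\in C_c^\infty(\R)$ have disjoint supports, then
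\[
\Delta_yf(x)\,\Delta_y(g^2)(x)+\Delta_yf(x)\,(\Delta_yg(x))^2=-2f(x)g(x+y)^2 .
\]
So $\iint f(x)g(x+y)^2dx\,\nu(dy)$ is determined. Letting $f$ approximate $\delta_0$, we recover $\int g^2d\nu$ for all $g\in C_c^\infty(\R\setminus\{0\})$, and hence $\nu$.

Let $h=0$. Since $\int f'=0$, Fubini's theorem gives
\[
\Psi_0(\mu,f)=\int\psi_\mu(f'(x))\,dx,\qquad\psi_\mu(s)=\int\big(e^{\ii sy}-1-\ii sy\mathbf 1_{|y|\le1}\big)\nu(dy).
\]
In particular $\Psi_0(\mu,\cdot)$ is translation invariant, and additive on functions with disjoint supports. Pick $f_0\in O\cap C_c^\infty(\R)$. Any $g\in C_c^\infty(\R)$ can be translated away from the support of $f_0$, and then $f_0+\epsilon g\in O$ for small $\epsilon>0$. Taking $t=1/\epsilon$ and subtracting the identity for $f_0$, we get $\int\psi(g')=0$, where $\psi=\psi_\mu-\psi_{\mu'}$.

The function $\psi$ is continuous and vanishes at $0$. By mollification, the identity $\int\psi(g')=0$ extends to the tent function of height one with slopes $a>0$ and $-b<0$. It then reads
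\[
\psi(a)/a+\psi(-b)/b=0\qquad(a,b>0).
\]
So $\psi$ is linear. The uniqueness of the L\'evy--Khintchine representation gives $\mu=\mu'$.
\end{proof}

\end{document}
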